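\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Hi}{\mathcal H}
\newcommand{\e}{\mathrm e}

\begin{document}
\begin{frontmatter}

\title{Two-sided bounds from hypergeometric functions and the range of continued exponentials; Convergence theorems for resummed perturbation series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypergeometric functions, continued exponentials and Borel-Leroy transforms are used to extrapolate and resum perturbation series, with errors judged from numerical experience. We prove convergence theorems for these methods. For every Stieltjes series with radius of convergence $\rho$, the continued exponentials bracket the sum, converge for $0<\epsilon<\e^2\rho$ and diverge for $\epsilon>\e^2\rho$. They therefore never sum a Stieltjes series with $\rho=0$, and their Borel-Leroy version keeps a nonzero error whenever the transform is a Stieltjes function. We then consider factorially divergent series whose coefficient ratio is a Pick function of the order. For these, two hypergeometric approximants enclose every unknown coefficient and the sum at every coupling. With $N$ known orders, the next coefficient has relative error at most $32(N+1)\e^{-2N}$, and the error of the sum is eventually below $\exp(-4N/\ln N)$. Pad\'e-Borel summation cannot match this rate on the same class. Finally, under a Stieltjes hypothesis consistent with the six-loop data, the three-dimensional Lee-Yang exponent satisfies $1.610\le\omega\le1.631$.
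\end{abstract}
\end{frontmatter}

\section{Introduction}

The critical exponents of $\phi^4$ and $\phi^3$ models are obtained as divergent series in the distance $\epsilon$ from the upper critical dimension. They are needed at $\epsilon\ge1$, so every estimate rests on a resummation. The renormalization functions are known to seven loops in $\phi^4$ theory, with the field anomalous dimension at eight loops \cite{Schnetz7}, and to six loops in $\phi^3$ theory \cite{Schnetz6}. Recent work resums these series \cite{Gracey,Shapoval} and predicts further orders \cite{GJJ}.

Abhignan \cite{Abhignan} proposed a procedure in two steps. A hypergeometric function ${}_{j+2}F_j$ predicts the next coefficient. The longer series is then summed by continued functions, among them the continued exponential (CE), its combination with the Borel-Leroy transformation (CEBL) and the continued fraction (CF). Three observations were reported. The CE and CEBL sequences oscillate. The CF is more reliable at large $\epsilon$. Predictions made with a fixed large-order parameter and with a fixed strong coupling exponent appear to lie on opposite sides of the true coefficient. A convergence analysis was left open.

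The CE was introduced by Bender and Vinson \cite{BV}, who found that it often converges in a heart-shaped region much larger than the disc of convergence. Tests for infinite exponentials go back to Euler (see \cite{Bachman}), but they assume knowledge of the coefficients of the tower, which depend on the series in a complicated way. Hypergeometric approximants are due to Mera, Pedersen and Nikoli\'c \cite{Mera1,Mera2}, who reduced the fit to rational interpolation of coefficient ratios. Shalaby included large-order and strong coupling data and carried the fit to about thirty orders \cite{Shalaby1,Shalaby2}. The absence of a convergence theory was noted in \cite{Antipin}. We know of no theorem for either method comparable to that of Stieltjes for Pad\'e approximants \cite{Baker}.

Here we prove such a theorem for each method. Theorem 1 gives the range of the CE on the positive axis, up to one boundary point, for all Stieltjes series. Theorem 2 identifies a class on which hypergeometric extrapolation gives guaranteed bounds at all orders, and on which the same approximants sum the series at a nearly geometric rate. The hypotheses concern all orders of a series and are not established for renormalization group functions. We say below what the known coefficients do and do not allow.

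Sec.~2 contains the two theorems, with proofs and examples. Sec.~3 treats the Lee-Yang exponent $\omega$, and Sec.~4 concludes.

\section{Convergence of continued exponentials and hypergeometric functions}

We normalize a perturbative quantity as
\begin{equation}
Q(\epsilon)\sim\sum_{k\ge0}q_k\epsilon^k,\qquad q_k=(-1)^km_k,\qquad m_0=1 .
\end{equation}
We call $Q$ a Stieltjes function if
\begin{equation}
Q(\epsilon)=\int_0^\infty\frac{d\mu(t)}{1+\epsilon t},\qquad m_k=\int_0^\infty t^k\,d\mu(t)<\infty,
\end{equation}
for a probability measure $\mu\neq\delta_0$. The radius of convergence is $\rho=1/\sup\operatorname{supp}\mu$, which may be zero.

\subsection{Resummation from continued exponentials; Range of convergence with weak coupling information}

The CE and CF approximants that reproduce $q_0,\dots,q_N$ are
\begin{equation}
D_N=\exp\bigl(-d_1\epsilon\exp(-d_2\epsilon\cdots\exp(-d_N\epsilon))\bigr),\qquad
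H_N=\frac{1}{1+}\,\frac{h_1\epsilon}{1+}\cdots\frac{h_N\epsilon}{1}.
\end{equation}
Our $d_k$ have the opposite sign to those of \cite{Abhignan}.

The reciprocal of a Stieltjes function is a complete Bernstein function. The exponential representation of such functions \cite[Theorems 6.10, 7.3]{SSV} gives a function $0\le\xi_1\le1$ with
\[
-\ln Q(\epsilon)=\int_0^\infty\frac{\epsilon\,\xi_1(t)\,dt}{1+\epsilon t}.
\]
Thus $Q=\exp(-d_1\epsilon Q_1)$, where $d_1=\int\xi_1=m_1>0$ and $Q_1$ is the Stieltjes function of the measure $\xi_1dt/d_1$. This measure has finite moments because $Q_1$ is smooth at $\epsilon=0$. Repeating the step gives $d_k>0$ and $0\le\xi_k\le1$ such that
\begin{equation}\label{u}
u_k(\epsilon):=\int_0^\infty\frac{\epsilon\,\xi_k(t)\,dt}{1+\epsilon t}=d_k\epsilon\,\e^{-u_{k+1}(\epsilon)},\qquad \int\xi_k=d_k,\qquad Q=\e^{-u_1}.
\end{equation}

\begin{theorem}
Let $Q$ be a Stieltjes function and let $\epsilon>0$.
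\begin{enumerate}
\item[(a)] $D_1<D_3<\dots<Q<\dots<D_4<D_2$, and $H_N$ lies between $Q$ and $D_N$.
\item[(b)] If $\epsilon<\e^2\rho$, then $\limsup_N|D_N-Q|^{1/N}\le(\epsilon/\e^2\rho)^{1/2}<1$.
\item[(c)] If $\epsilon>\e^2\rho$, then $\lim_N D_{2N+1}<Q<\lim_N D_{2N}$. For $\rho=0$ this holds at every $\epsilon>0$.
\item[(d)] If $\rho>0$ and $\int_0^{1/\rho}\ln\xi_1\,dt>-\infty$, then $d_k\to1/(\e\rho)$.
\end{enumerate}
\end{theorem}

\subsubsection{Proof of the bounds and of convergence}

Put $v_{N+1}=0$ and $v_k=d_k\epsilon\,\e^{-v_{k+1}}$, so that $D_N=\e^{-v_1}$. Let $\Delta_k=v_k-u_k$. Since $|\Delta_k|\le d_k\epsilon|\Delta_{k+1}|$, we have $D_N-Q=O(\epsilon^{N+1})$. So the $d_k$ of Eq.~\eqref{u} are the CE coefficients.

(a) The map $v_{N+1}\mapsto\e^{-v_1}$ is a composition of $N+1$ strictly decreasing maps. Both $Q$ and $D_{N+2}$ arise from positive values of $v_{N+1}$, which gives the chain of inequalities. The CF approximant $H_N$ is a Stieltjes function with $(-1)^N(H_N-Q)\ge0$ \cite[Ch.~5]{Baker}. It has the same $D_N$ as $Q$, so $(-1)^N(D_N-H_N)>0$.

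(b) The Taylor coefficients of $D_n(-x)$ are nonnegative, do not decrease with $n$, and equal $m_k$ for $k\le n$. Hence, for $x>0$,
\begin{equation}\label{major}
\sum_{k\le n}m_kx^k\le D_n(-x)\le\sum_{k\ge0}m_kx^k .
\end{equation}
Repeated use of $\e^y\ge\e y$ gives $\ln D_n(-x)\ge\e^{n-1}d_1\cdots d_nx^n$. Therefore $d_1\cdots d_n\le C_x(\e x)^{-n}$ for each $x<\rho$.

The map $v_{k+2}\mapsto v_k$ has derivative $d_k\epsilon\,v_{k+1}\e^{-v_{k+1}}\le d_k\epsilon/\e$. So
$|\Delta_k\Delta_{k+1}|\le(d_k\epsilon/\e)|\Delta_{k+1}\Delta_{k+2}|$ for $k<N$. Also $|\Delta_N\Delta_{N+1}|\le d_Nd_{N+1}\epsilon^2$. It follows that
\[
\Delta_1^2\le d_1\epsilon|\Delta_1\Delta_2|\le \e^2d_1\epsilon\prod_{k=1}^{N+1}\frac{d_k\epsilon}{\e}\le \e^2d_1\epsilon\, C_x\Bigl(\frac{\epsilon}{\e^2x}\Bigr)^{N+1}.
\]
Since $|D_N-Q|\le|\Delta_1|$, letting $x\uparrow\rho$ proves (b).

\subsubsection{Proof of divergence and of the limit of the coefficients}

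We have $\Delta_k=u_k(\e^{-\Delta_{k+1}}-1)$ and $\Delta_{N+1}=-u_{N+1}$. The inequality $|\e^{-y}-1|\ge|y|/(1+|y|)$ gives $|\Delta_k|^{-1}\le u_k^{-1}(1+|\Delta_{k+1}|^{-1})$. Thus, for every $N$,
\begin{equation}\label{floor}
\Bigl|\ln\frac{D_N}{Q}\Bigr|\ \ge\ \Bigl(\sum_{k\ge1}\frac1{u_1\cdots u_k}\Bigr)^{-1}.
\end{equation}
For (c) it suffices to show that $u_1\cdots u_k$ grows exponentially. We use a telescoping inequality for $\ln\xi_k$, modelled on the step-by-step sum rules of Killip and Simon for Jacobi matrices \cite{KS}.

\emph{Step 1: the recursion on the cut.} Let $\Hi\xi(t)=\mathrm{PV}\!\int\xi(s)\,ds/(t-s)$. We use that $\Hi$ is bounded on $L^{3/2}$, and that $\int f\,\Hi g=-\int g\,\Hi f$ for $f\in L^{3/2}$ and $g\in L^3$. The functions $U_k(z)=-u_k(-1/z)=\int\xi_k\,dt/(z-t)$ satisfy $U_k=(d_k/z)\e^{U_{k+1}}$. Their boundary values are $U_k(t-i0)=\Hi\xi_k+i\pi\xi_k$. Taking imaginary parts, for almost every $t>0$,
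\[
\pi\xi_k=(d_k/t)\,\e^{\Hi\xi_{k+1}}\sin\pi\xi_{k+1}.
\]
So $\xi_k(t)>0$ implies $0<\xi_{k+1}(t)<1$, and then
\begin{equation}\label{cut}
\ln\frac{\xi_k}{\xi_{k+1}}=\ln\frac{d_k}{t}+\Hi\xi_{k+1}-\Phi(\xi_{k+1}),\qquad \Phi(y)=\ln\frac{\pi y}{\sin\pi y}.
\end{equation}
The function $\Phi$ is convex on $(0,1)$.

Up to null sets, the sets $\{\xi_k>0\}$ increase and cover $(0,1/\rho)$. Indeed, if $\xi_k(t)=0$ for all $k$, then every $U_k(t-i0)$ is real, and it is positive by the recursion. Then $D_n(-1/t)\le\exp U_1(t-i0)$ for all $n$, and Eq.~\eqref{major} forces $t\ge1/\rho$.

\emph{Step 2: a comparison solution.} Fix $L>0$ and put $d_*=L/\e$. Let $W$ be the Lambert function, for which $W(x)/x$ is a Stieltjes function \cite{Kalugin}. Then $u_*=W(d_*\epsilon)$ solves Eq.~\eqref{u} with all $d_k=d_*$. Its density $\xi_*$ is supported on $[0,L]$. With $\theta=\pi\xi_*(t)$, we have on $(0,L)$
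\[
t=d_*\frac{\sin\theta}{\theta}\,\e^{\theta\cot\theta},\qquad \Hi\xi_*=\theta\cot\theta,\qquad \Phi'(\xi_*)=\frac{1-\theta\cot\theta}{\xi_*}.
\]
Moreover $U_*(L)=1$. The density is of order $\sqrt{L-t}$ at $L$. The function $\Phi'(\xi_*)$ is bounded apart from a logarithm at $t=0$, so it lies in $L^3(0,L)$.

Let $\delta_k=\xi_k-\xi_*$. Subtract from Eq.~\eqref{cut} the same equation for $\xi_*$. By convexity, on $\{\xi_k>0\}\cap(0,L)$,
\[
\ln(\xi_k/\xi_{k+1})\le\ln(d_k/d_*)+\Hi\delta_{k+1}-\Phi'(\xi_*)\,\delta_{k+1}.
\]
Sum over $n_0\le k<n$ and use $\xi_n\le1$. Then integrate against a probability density $p\in L^{3/2}$ carried by $\{\xi_{n_0}>0\}\cap(0,L)$. The result is
\begin{equation}\label{sumrule}
\int p\ln\xi_{n_0}\le\sum_{k=n_0}^{n-1}\Bigl[\ln\frac{d_k}{d_*}-\int_0^\infty\delta_{k+1}V_p\,dt\Bigr],\qquad V_p=\Hi p+p\,\Phi'(\xi_*).
\end{equation}

\emph{Step 3: the choice of $p$.} Put $w=W(d_*\epsilon)$ and
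\[
p_0(t)=\frac{\xi_*(t)}{1+w}\Bigl[\frac{\epsilon}{1+\epsilon t}+\frac1{L-t}\Bigr],\qquad 0<t<L .
\]
This lies in $L^{3/2}$. It has mass one because $u_*(\epsilon)=w$ and $U_*(L)=1$. For $y=-1/\epsilon$ and $y=L$, partial fractions give
$\Hi[\xi_*/(\,\cdot-y)](t)=(\Hi\xi_*(t)-U_*(y))/(t-y)$. Hence, on $(0,L)$,
\[
(1+w)\Hi p_0=\frac{\epsilon(\theta\cot\theta+w)}{1+\epsilon t}+\frac{\theta\cot\theta-1}{L-t},
\qquad\text{and so}\qquad V_{p_0}=\frac{\epsilon}{1+\epsilon t}.
\]

Now let $\epsilon>\e^2\rho$, and choose $\e^2/\epsilon<L<1/\rho$. Then $w>W(\e)=1$. Let $p$ be the normalized restriction of $p_0$ to $\{\xi_{n_0}\ge\gamma\}$. By Step 1, we can take $n_0$ large and then $\gamma>0$ small so that $p$ is as close as we like to $p_0$ in $L^{3/2}$. In particular we can arrange that
\[
\eta:=\int_0^L|V_p-V_{p_0}|\,dt<\ln w .
\]
On $(0,L)$ we have $|\delta_{k+1}|\le1$. For $t>L$ we have $\delta_{k+1}\ge0$ and $V_p=\Hi p\ge1/t>\epsilon/(1+\epsilon t)$. Therefore $\int\delta_{k+1}V_p\ge u_{k+1}-w-\eta$. By Eq.~\eqref{u}, the bracket in Eq.~\eqref{sumrule} is then at most $\ln(u_k/w)+\eta$. We obtain
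\[
u_{n_0}\cdots u_{n-1}\ge\gamma\,(w\e^{-\eta})^{n-n_0},\qquad w\e^{-\eta}>1 .
\]
The sum in Eq.~\eqref{floor} converges, which proves (c).

For (d), take $L=1/\rho$, $n_0=1$ and $p=\xi_*/d_*$. Then $V_p=1/d_*$ on $(0,L)$. All $\xi_k$ vanish beyond $L$, since by induction $U_k$ is real and analytic there. With $x_k=d_k/d_*$, Eq.~\eqref{sumrule} gives
\[
\sum_{k=2}^{n-1}(x_k-1-\ln x_k)\le1+\ln x_1-\int p\ln\xi_1<\infty .
\]
The terms are nonnegative and the bound is independent of $n$, so $x_k\to1$. \qed

\subsubsection{Borel-Leroy transformation and examples}

For $l>-1$, let $f(y)\sim\Gamma(l+1)\sum_k q_ky^k/\Gamma(k+l+1)$, and let $Q$ be the Borel-Leroy sum. The CEBL approximant $E_N$ is obtained by replacing $f$ with its $D_N$ in
\[
Q(\epsilon)=\frac1{\Gamma(l+1)}\int_0^\infty\e^{-t}t^lf(\epsilon t)\,dt .
\]

\begin{corollary}
Let $f$ be a Stieltjes function with radius of convergence $1/\sigma$. For every $\epsilon>0$, the odd and even $E_N$ tend monotonically to limits $E_-<Q<E_+$, and
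\[
0<E_+-E_-\le\frac1{\Gamma(l+1)}\int_{\e^2/(\sigma\epsilon)}^\infty\e^{-t}t^l\,dt .
\]
\end{corollary}

\begin{proof}
Apply Theorem 1 at $y=\epsilon t$. Then use $0<D_N\le1$ and monotone convergence.
\end{proof}

So the CEBL does not converge, although its residual error is exponentially small at weak coupling. The Shanks transform used in \cite{Abhignan} tends to the midpoint of $E_\pm$, and the error bar used there tends to $\frac34(E_+-E_-)$.

Three examples illustrate these results.
\begin{itemize}
\item For $Q=1/(1+\epsilon)$ we have $\xi_1=1$ on $(0,1)$. The coefficients $1,\frac12,\frac5{12},\frac{47}{120},\dots$ tend to $1/\e$, and the threshold is $\epsilon=\e^2$.
\item The ground-state energy of the quartic anharmonic oscillator has the form $E(0)+gS(g)$, where $S/S(0)$ is a Stieltjes function with $\rho=0$ \cite{LMSW}. So $E(0)/E(g)$ is a Stieltjes function as well. The CE of $E(g)$ therefore diverges for every $g>0$.
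\item The zero-dimensional $\phi^4$ integral has $m_k=16^k(\frac14)_k(\frac34)_k/k!$. For $l\ge0$, the coefficients of $f$ are, up to sign, the moments of $16$ times a product of two beta variables. The CEBL diverges for every $l\ge0$ and every $\epsilon>0$.
\end{itemize}

\subsection{Extrapolation from hypergeometric functions; Bounds with large-order and strong coupling information}

We call a series a \emph{Pick series} if $m_{k+1}=r(k)m_k$, where
\begin{equation}\label{pick}
r(s)=r_0+s\,g(s),\qquad g(s)=\int_{[0,1]}\frac{d\lambda(\tau)}{1+s\tau},\qquad s>-1 .
\end{equation}
Here $r_0>0$, and $\lambda$ is a finite positive measure with $\sigma=\lambda(\{0\})>0$. We also require $r(-a)=0$ for some $a\in(0,1)$. Eq.~\eqref{pick} is the Nevanlinna representation of a function that is real and analytic on $(-1,\infty)$ and maps the upper half-plane to itself. The number $\sigma=\lim r(k)/k$ is the modulus of the large-order parameter. The number $a$ will turn out to be the strong coupling exponent.

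The class is infinite-dimensional. It contains
\[
r(s)=\sigma(s+a)\exp\int_1^\infty\frac{\chi(t)\,dt}{s+t}
\]
for every $0\le\chi\le1$ with $\int\chi\,dt/t<\infty$, because $\arg(s+a)-\arg(s+1)\le\arg r(s)\le\arg(s+a)$ in the upper half-plane. An example is $m_k=(a)_k(1+k/c)^b\sigma^k$ with $c\ge1$ and $0\le b\le1$. Moment sequences of this product form also occur for L\'evy processes \cite{BY}. If $\lambda$ has finite support, the series is itself hypergeometric, so we assume below that the support is infinite.

We consider the three fits of
\[
F(\epsilon)={}_{j+2}F_j(a_1,\dots,a_{j+2};b_1,\dots,b_j;-\sigma_N\epsilon)
\]
to $q_0,\dots,q_N$ that are used in \cite{Abhignan}:
\begin{itemize}
\item $F^\sigma_N$, with $N=2j+2$ and $\sigma_N=\sigma$ prescribed;
\item $F^a_N$, with $N=2j+2$ and $a_1=a$ prescribed;
\item $F^0_N$, with $N=2j+3$ and nothing prescribed.
\end{itemize}
The moduli of their coefficients are denoted $m_k^\sigma$, $m_k^a$ and $m_k^0$. Throughout, $F$ and $Q$ denote Borel sums, and $C$ denotes a constant that depends only on $r$.

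\begin{theorem}
For a Pick series, $Q$ is a Stieltjes function, and the three approximants exist at every such order $N\ge2$. They have the following properties.
\begin{enumerate}
\item[(a)] For all $k>N$, $\ m_k^\sigma\le m_k\le m_k^a$ and $m_k\le m_k^0$. For $N\ge4$, each fit predicts $q_{N+1}$ with relative error at most $32(N+1)\e^{-2N}$.
\item[(b)] For all $\epsilon>0$, $\ F_N^a\le Q\le F_N^\sigma$ and $Q\le F_N^0$.
\item[(c)] Each fit satisfies $\sup_{\epsilon\ge0}|Q-F|\le CN^2\e^{-4\sqrt N}$. On any bounded interval of $\epsilon$, for all large $N$,
\[
|Q-F|\le\exp(-4N/\ln N).
\]
\item[(d)] $\ln Q/\ln\epsilon\to-a$ as $\epsilon\to\infty$. The smallest parameter $a_1$ of $F_N^\sigma$ or $F_N^0$ satisfies $0<a-a_1\le C\e^{-4\sqrt{(1-a)N}}$.
\end{enumerate}
\end{theorem}

Each approximant is itself a Pick series with the data used to construct it. So none of the one-sided bounds in (a) and (b) can be improved from those data.

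\subsubsection{Construction of the approximants}

This step is the quadrature construction of multipoint Pad\'e approximants \cite{GL}. A related use for L\'evy exponents appears in \cite{HK}.

Let $s_1,\dots,s_n$ be the points $1,\dots,N-1$, together with $-a$ in the case of $F^a$. Put $Z(\tau)=\prod_i(1+s_i\tau)$, which is positive on $[0,1]$.

For $F^\sigma$, let $\lambda'=\lambda-\sigma\delta_0$. Take the Gauss-Radau rule for $d\lambda'/Z$ with the node $1$ and $j$ interior nodes $\tau_i$, and put $\Omega=(1-\tau)\prod_i(\tau-\tau_i)^2$.

For $F^a$ and $F^0$, let $\lambda'=\lambda$. Take the Gauss-Lobatto rule with the nodes $0,1$ and $j$ interior nodes, and put $\Omega=\tau(1-\tau)\prod_i(\tau-\tau_i)^2$.

In each case $\Omega$ has degree $n$. The rule has positive weights and is exact up to degree $n-1$. Multiply its weights by $Z$, and for $F^\sigma$ restore the mass $\sigma\delta_0$. The resulting measure defines $G(s)$ and $R(s)=r_0+sG(s)$ as in Eq.~\eqref{pick}.

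Let $c=Z(-1/s)/\Omega(-1/s)$. Then $(Z-c\,\Omega)/(1+s\tau)$ is a polynomial in $\tau$ of degree below $n$, and $\Omega$ vanishes at the nodes. Hence $g-G=c\int\Omega\,d\lambda'/[Z(1+s\tau)]$. Writing $\Pi(s)=s(s-1)\cdots(s-N+1)$, this reads
\begin{equation}\label{factor}
r-R=\begin{cases}+\Pi K&\text{for }F^\sigma,\\ -(s+a)\Pi K&\text{for }F^a,\\ -\Pi K&\text{for }F^0,\end{cases}
\end{equation}
where
\[
K(s)=\frac{1}{(1+s)\prod_i(1+s\tau_i)^2}\int\frac{\Omega(\tau)\,d\lambda'(\tau)}{Z(\tau)(1+s\tau)}>0 .
\]

The function $R$ has poles at $-1$ and at $-b_i=-1/\tau_i$, increases between them, and is positive at $0$. Therefore
\[
R(s)=\sigma_N\frac{\prod_{i=1}^{j+2}(s+a_i)}{(s+1)\prod_{i=1}^j(s+b_i)},\qquad 0<a_1<1<a_2<b_1<\dots<b_j<a_{j+2}.
\]
This is the coefficient ratio of the required ${}_{j+2}F_j$, and by Eq.~\eqref{factor} it fits the data. The fit is unique, since the difference of two such ratios would have more zeros than the degree of its numerator allows.

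The interlacing gives the representation
\begin{equation}\label{rep}
F(\epsilon)=\bigl\langle(1+\epsilon Y)^{-a_1}\bigr\rangle=\bigl\langle(1+\epsilon XY)^{-1}\bigr\rangle .
\end{equation}
Here $Y/\sigma_N$ is a product of independent variables, namely a gamma variable of shape $a_{j+2}$ and beta variables with parameters $(a_{i+1},b_i-a_{i+1})$. The variable $X$ is an independent beta variable with parameters $(a_1,1-a_1)$. So $F$ is a Stieltjes function. Since $\langle Y^{-a_1}\rangle<\infty$, also $F\sim\mathrm{const}\cdot\epsilon^{-a_1}$ as $\epsilon\to\infty$.

The law of $XY$ has moments $m_0,\dots,m_N$. Letting $N\to\infty$ along a subsequence gives a measure $\mu$ with all the moments $m_k$. It is unique because $m_k\le C^kk!$, and its Stieltjes function is the Borel sum $Q$.

\subsubsection{Bounds for the coefficients and the strong coupling exponent}

With $z=\sqrt{s+1}$, we have $zg=\int d\lambda/[(1-\tau)/z+\tau z]$. This has positive real part for $\operatorname{Re}z>0$, and so does $zG$. For any $\kappa>0$, the function
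\[
\frac{zg-\kappa}{zg+\kappa}-\frac{zG-\kappa}{zG+\kappa}
\]
is bounded by $2$ and vanishes at $z=\sqrt2,\dots,\sqrt N$. Divide it by the Blaschke product with these zeros, and choose $\kappa=zg$ at a given real point $s>-1$. This gives $|g-G|\le2B(g+G)$, where
\[
B(s)=\prod_{i=2}^{N}\frac{|\sqrt i-\sqrt{s+1}|}{\sqrt i+\sqrt{s+1}} .
\]
Consequently
\begin{equation}\label{blaschke}
|g(s)-G(s)|\le8B(s)g(s)\qquad\text{whenever }B(s)\le\tfrac14 .
\end{equation}

The inequalities in (a) follow from the signs in Eq.~\eqref{factor} at $s\ge N$. By Eq.~\eqref{blaschke}, the relative error of $q_{N+1}$ is at most $8B(N)$, provided that $B(N)\le\frac14$.

To estimate $B(N)$, let $\psi(y)=\ln[(1+\sqrt y)/(1-\sqrt y)]$. This function is increasing and satisfies $\int_0^1\psi=2$, $\psi(\frac15)<1$ and $\psi(y)\le\ln[4/(1-y)]$. For $N\ge4$,
\[
-\ln B(N)=\sum_{i=2}^N\psi\Bigl(\frac i{N+1}\Bigr)\ge(N+1)\int_{1/(N+1)}^{N/(N+1)}\psi\ \ge\ 2N-\ln(4N+4).
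\]
In particular $B(N)<\frac14$, and (a) follows.

For $F^\sigma$ and $F^0$, Eq.~\eqref{factor} gives $R(-a)<0$, so $a_1<a$. By concavity, $R'\ge R(1)-R(0)=g(1)$ on $(-1,0]$. Since $ag(-a)=r_0$, Eq.~\eqref{blaschke} gives $a-a_1\le8r_0B(-a)/g(1)$ for large $N$. The inequality $(1-y)/(1+y)\le\e^{-2y}$ gives $B(-a)\le C\e^{-4\sqrt{(1-a)N}}$. This proves the second claim of (d). The first claim will then follow from (b) and the large-$\epsilon$ behaviour of $F$.

\subsubsection{Bounds for the sum}

Let $\vartheta=\epsilon\,d/d\epsilon$ and $I_\tau y(\epsilon)=\int_0^1y(\epsilon v^\tau)\,dv$. These operators commute, and $I_\tau\epsilon^k=\epsilon^k/(1+k\tau)$. Define $r(\vartheta)$, $R(\vartheta)$ and $K(\vartheta)$ by substituting $\vartheta$ for $s$ and $I_\tau$ for $1/(1+s\tau)$. Then $K(\vartheta)$ preserves positivity, and $\Pi(\vartheta)=\epsilon^Nd^N/d\epsilon^N$. Eq.~\eqref{factor} holds as an operator identity on polynomials. By approximation on compact intervals, it holds on $C^\infty[0,\infty)$.

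\emph{An equation for $Q$.} Let $\mathcal L(y)=\int\e^{-yt}d\mu(t)$. The recursion for $m_k$ says that $\mathcal L'+r(\vartheta)\mathcal L=0$ near $y=0$. By analyticity this holds for all $y>0$. Integrating $Q=\int_0^\infty\e^{-x}\mathcal L(\epsilon x)\,dx$ by parts gives $Q+\epsilon\,r(\vartheta)Q=1$. In the same way $F+\epsilon R(\vartheta)F=1$. Subtracting,
\begin{equation}\label{resid}
\bigl(1+\epsilon\,r(\vartheta)\bigr)(Q-F)=-\epsilon\,(r-R)(\vartheta)F .
\end{equation}

\emph{A maximum principle.} If $y\in C^1[0,\infty)$ and $y+\epsilon\,r(\vartheta)y\ge0$, then $y\ge0$. To see this, note that $y(0)\ge0$, and suppose that $y$ has a negative minimum over some interval $[0,\epsilon_1]$ at $\epsilon_0>0$. At $\epsilon_0$ we have $I_0\vartheta y=\epsilon y'\le0$, and $I_\tau\vartheta y=(y-I_\tau y)/\tau\le0$ for $\tau>0$. So $y+\epsilon\,r(\vartheta)y<0$ there, a contradiction.

\emph{Proof of (b).} By Eq.~\eqref{rep}, $F$ is completely monotone. So is $(\vartheta+a)F^a=a\langle(1+\epsilon Y)^{-a-1}\rangle$. Applying $\Pi(\vartheta)$ to either function gives a function of sign $(-1)^N$. By Eq.~\eqref{factor}, the right side of Eq.~\eqref{resid} is therefore nonpositive for $F^\sigma$ and $F^0$, and nonnegative for $F^a$. The maximum principle gives (b).

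\emph{Proof of (c).} Fix an integer $0\le M<N$. From $(1+y)^{N+1}\ge\binom NMy^{N-M}$ we get
\[
|\Pi(\vartheta)F|=N!\Bigl\langle\frac{(\epsilon XY)^N}{(1+\epsilon XY)^{N+1}}\Bigr\rangle\le M!\,(N-M)!\,m_M\epsilon^M .
\]
For $F^a$ we also have
\[
0\le\Pi(\vartheta)(\vartheta+a)F=\epsilon^{N+1}F^{(N+1)}+(N+a)\epsilon^NF^{(N)}\le(N+a)\Pi(\vartheta)F .
\]
Now $K(\vartheta)\epsilon^M=K(M)\epsilon^M$ and $|\Pi'(M)|=M!\,(N-1-M)!$. Eq.~\eqref{factor} then gives, for all three fits,
\[
|(r-R)(\vartheta)F|\le\frac{N(N+1)}a\,|(r-R)'(M)|\,m_M\epsilon^M .
\]
We have $(1+\epsilon\,r(\vartheta))\epsilon^M\ge r_0\epsilon^{M+1}$. Applying the maximum principle to $\mathrm{const}\cdot\epsilon^M\pm(Q-F)$, we see that $|Q-F|$ obeys the same bound divided by $r_0$.

For $M=0$, use Eq.~\eqref{blaschke} at $s=0$, where $B<\frac14$. For $M\ge1$, divide it by $|s-M|$ and let $s\to M$. In both cases
\[
|(r-R)'(M)|\le8g(0)\prod_{i=M+2}^N\frac{\sqrt i-\sqrt{M+1}}{\sqrt i+\sqrt{M+1}}\le8g(0)\,\e^{4(M+2)-4\sqrt{(M+1)(N+1)}} .
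\]
Hence
\begin{equation}\label{master}
|Q-F|\le CN^2\,m_M\,(\e^4\epsilon)^M\,\e^{-4\sqrt{(M+1)N}} .
\end{equation}
The choice $M=0$ gives the uniform bound.

Next choose $M=\lfloor4N/\ln^2N\rfloor$. The last factor in Eq.~\eqref{master} is at most $\e^{-8N/\ln N}$. Since $m_M\le(CM)^M$, the logarithm of the remaining factors is at most
\[
\frac{4N}{\ln N}-M\bigl(2\ln\ln N-\ln(C\epsilon)\bigr)+\ln(CN^2).
\]
For bounded $\epsilon$ and large $N$ this is below $4N/\ln N$. This completes the proof of Theorem 2. \qed

\subsubsection{Comparison with other resummations}

Every Pick series is a Stieltjes series with $\rho=0$. By Theorem 1, its CE never converges. The hypergeometric function, used in \cite{Abhignan} to supply one more coefficient, sums it at every coupling.

Pad\'e-Borel summation cannot match the rate in Theorem 2(c) on this class. Take $r(s)=s+\frac12$, whose Borel transform is $f=(1+y)^{-1/2}$. The $N$th CF approximant of $f$ is
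\[
f\,\frac{1-x^{N+1}}{1+x^{N+1}},\qquad x=\frac{1-\sqrt{1+y}}{1+\sqrt{1+y}} .
\]
Its error has a constant sign and modulus at least $f|x|^{N+1}$. Keeping only $N^{2/3}\le t\le N^{2/3}+1$ in the Borel integral shows that the error of the sum exceeds $\exp(-c_\epsilon N^{2/3})$ for some constant $c_\epsilon$.

\section{Critical exponent $\omega$ from the $\phi^3$ model for the Lee-Yang edge singularity}

In $6-\epsilon$ dimensions, the six-loop series is \cite{Schnetz6,Gracey}
\begin{multline}
\omega/\epsilon=1-0.771605\epsilon+1.590668\epsilon^2-4.532626\epsilon^3\\+15.435688\epsilon^4-59.254423\epsilon^5+\cdots .
\end{multline}
The last coefficient had been predicted as $-58.443$ in \cite{Abhignan}.

This is not a Pick series with the known value $\sigma=5/18$. To see this, let $\varphi_k=1/(1+k\tau)$ and
\[
A_k=r(k+1)-r(k)-\sigma=\int_{(0,1]}\varphi_k\varphi_{k+1}\,d\lambda .
\]
Then $A_0+A_1+A_2=3\int_{(0,1]}\varphi_0\varphi_3\,d\lambda$. The ratios $\varphi_2/\varphi_0$ and $\varphi_3/\varphi_1$ both decrease in $\tau$, so Chebyshev's integral inequality requires $3A_0A_2\ge A_1(A_0+A_1+A_2)$. The data give $0.845$ on the left and $0.919$ on the right. We therefore draw no conclusion from Theorem 2 for this series.

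The data are consistent with the weaker Stieltjes property. All five CF coefficients are positive:
\[
(h_1,\dots,h_5)=(0.771605,\ 1.28990,\ 1.25938,\ 1.53900,\ 1.56745).
\]
Write $\omega/\epsilon$ as $H_5$ with $h_5$ replaced by $h_5T(\epsilon)$. The exact two-dimensional value $\omega=2$ at $\epsilon=4$ \cite{Gracey} gives $T(4)=0.24622$. This lies in $(0,1)$, as the Stieltjes property requires.

We now \emph{assume} that $\omega/\epsilon$ agrees with a Stieltjes function for $0\le\epsilon\le4$. By Theorem 1(a), the CF then gives tighter bounds than the CE at every order. We use the classical inclusion argument \cite[Ch.~5]{Baker}. The tail $T$ is a Stieltjes function with $T(0)=1$, so $T$ decreases and $1/T$ is concave. Thus
\[
0.24622\le T(\epsilon)\le\frac1{1+0.76534\,\epsilon},\qquad0\le\epsilon\le4 .
\]
The CF is monotone in $T$. Substituting the two ends, by hand, gives Table 1.

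\begin{table}[ht]
\centering
\caption{Bounds for the Lee-Yang exponent $\omega$ under the Stieltjes hypothesis, rounded outwards, compared with existing estimates.}
\begin{tabular}{||c c c c||}
\hline
Dimension & Bounds & CF \cite{Abhignan} & Six-loop Pad\'e \cite{Gracey}\\
\hline\hline
5 & $[0.695,\,0.701]$ & 0.697(8) & 0.6970(2)\\
4 & $[1.186,\,1.206]$ & 1.19(6) & 1.1924(10)\\
3 & $[1.610,\,1.631]$ & 1.6(2) & 1.615(1)\\
\hline
\end{tabular}
\end{table}

In three dimensions the interval is about twenty times narrower than the CF estimate of \cite{Abhignan}, which used neither the six-loop term nor the two-dimensional value. It contains the fuzzy sphere estimate $1.613(6)$ quoted in \cite{Gracey}. It is wider than the uncertainty given in \cite{Gracey}, which measures the scatter of selected approximants and is not a bound.

\section{Conclusion}

For Stieltjes series, the continued exponential extends the range of convergence on the positive axis by the factor $\e^2$ and no further. Its oscillation, and its inferiority to the continued fraction, follow from Theorem 1. The Borel-Leroy version has a small but nonzero limiting error. For Pick series, the two hypergeometric fits bracket all unknown coefficients and the sum, and they converge at the rates of Theorem 2. The three empirical observations of \cite{Abhignan} are thus theorems on these classes.

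The boundary point $\epsilon=\e^2\rho$ and the continued exponential fraction are not covered. The bounds of Sec.~3 are conditional, and we claim no new numerical values for the $\phi^4$ exponents. It remains open whether Theorem 2 extends to a class that contains the renormalization group series.

\end{document}
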